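\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\lambda}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Smith Normal Forms of All Submatrices]{Smith Normal Forms of All
Submatrices of a Multivariate Array Associated with Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt and Stanley attached a polynomial to each square of an extended
Young diagram and found the Smith normal form of the blocks of this array
that have a corner on the border. We treat arbitrary sets of rows and
columns. Once the polynomials with constant term~1 are inverted, every
submatrix has a Smith normal form with explicit monomial entries. We also
determine exactly which submatrices have one over the polynomial ring. Both
results come from a theorem on arbitrary planar networks. For rectangular
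diagrams with all variables equal to $q$, we find the determinantal ideals
of all square blocks, and hence the integer cokernels of the Carlitz
matrices.
\end{abstract}

\maketitle

In response to a question of Berlekamp \cite{berl}, Carlitz, Roselle, and
Scoville \cite{crs} showed that the entries of certain unimodular matrices
count lattice paths. Bessenrodt and Stanley \cite{bs} replaced these numbers
by an array of multivariate polynomials, and found the Smith normal form
(SNF) of each rectangular block with a corner on the border of the array.
Miller and Stanton \cite{ms} obtained these forms from an explicit triangular
factorization. Di Francesco \cite{df} connected the array with the octahedron
recurrence and expressed the determinants of interior blocks by
nonintersecting paths. To our knowledge, the SNF has been found only for
blocks on the border. We go further in three ways: (a) we compute the SNF of
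\emph{every} submatrix over a ring of fractions, (b) we decide for every
submatrix whether an SNF exists over the polynomial ring, and (c) we do the
same for all planar networks with generic face weights. The proofs use
nonintersecting paths, a method that in \cite{bs} was not expected to reach
beyond the determinant. A special case at the end settles the algebraic part
of a problem of Kuperberg \cite[Problem~5]{propp}.

We recall the notation of \cite{bs}. Fix a partition $\la$, viewed as a set
of squares $(u,v)$, where $u$ is the row and $v$ the column. The
\emph{extended partition} $\la^*$ consists of $(1,1)$ and all squares
$(u,v)$, $(u+1,v)$, $(u,v+1)$, $(u+1,v+1)$ with $(u,v)\in\la$. We call the
elements of $\la^*\setminus\la$ \emph{border squares}. For $(r,s)\in\la^*$
put $\la(r,s)=\{(u,v)\in\la: u\ge r,\ v\ge s\}$ and
$$ P_{rs}=\sum_{\mu\subseteq\la(r,s)}\ \prod_{(u,v)\in\la(r,s)\setminus\mu}x_{uv},
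\qquad A_{rs}=\prod_{(u,v)\in\la(r,s)}x_{uv}, $$
where $\mu$ ranges over partitions with upper left corner placed at $(r,s)$.
Let $R=\zz[x_{uv}:(u,v)\in\la]$. Let $\widehat R$ be the ring of fractions
$f/g$ with $f,g\in R$ and $g$ of constant term~1. It is a subring of the
ring of formal power series.

A matrix $M$ over an integral domain has the SNF $\diag(c_1,c_2,\dots)$ if
$c_k$ divides $c_{k+1}$ for all $k$ and there are invertible $L,U$ such that
$LMU$ has diagonal entries $c_1,c_2,\dots$ and zeros elsewhere. The
$k\times k$ minors of $M$ then generate the principal ideal
$(c_1\cdots c_k)$.

Choose any rows $r_1>\cdots>r_d\ge1$ and columns $s_1>\cdots>s_e\ge1$ with
$(r_1,s_1)\in\la^*$, and set
$$ M=[P_{r_is_j}]_{1\le i\le d,\ 1\le j\le e},\qquad \ell=\min(d,e). $$
Thus $M$ is an arbitrary submatrix of the array, listed from its lower right
corner. For $1\le k\le\ell$ let $B_k$ be the set of border squares $(u,v)$
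with $u\ge r_k$ and $v\ge s_k$. Define
$$ D_1=\emptyset,\qquad D_{k+1}=\{(u-1,v-1):(u,v)\in D_k\cup B_k\}, $$
and let $W_k=\prod_{(u,v)\in D_k}x_{uv}$. In other words, $D_k$ is the
disjoint union over $t<k$ of the strips $B_t$, each moved $k-t$ steps up the
diagonal.

\begin{theorem}\label{thm:all}
The leading $k\times k$ minor of $M$ equals $W_1\cdots W_kF_k$, where
$F_k\in R$ has constant term~$1$. Put $F_0=1$. There are a lower
unitriangular matrix $L$ and an upper unitriangular matrix $U$ over
$\widehat R$ such that
$$ LMU=\diag\Bigl(W_1\frac{F_1}{F_0},\,W_2\frac{F_2}{F_1},\dots,
W_\ell\frac{F_\ell}{F_{\ell-1}}\Bigr). $$
Moreover, $M$ has the SNF $\diag(W_1,\dots,W_\ell)$ over $\widehat R$.
\end{theorem}

\begin{theorem}\label{thm:class}
Let $\ell'=\ell-1$ if $d=e$, and $\ell'=\ell$ otherwise. Then $M$ has an SNF
over $R$ if and only if either $\ell'=0$, or $(r_1,s_1)$ is a border square
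and
$$ (r_k,s_k)=(r_1-k+1,\ s_1-k+1)\quad\text{for }1\le k\le\ell'. $$
In that case $L$ and $U$ can be taken over $R$. The $k$th entry of the SNF is
$A_{r_ks_k}$ for $k\le\ell'$. If $d=e$, the last entry is the sum of those
terms of $P_{r_ds_d}$ that are divisible by $W_d$.
\end{theorem}

Theorems 1 and 3 of \cite{bs} are the case of consecutive rows and columns
with $(r_1,s_1)$ on the border. For two new cases, let $\la=(3,2)$. If the
rows and the columns are both $\{2,1\}$, then
$$ W_2=x_{12}x_{13}x_{21}x_{22},\qquad F_1=1+x_{22},\qquad
F_2=1+x_{11}+x_{11}x_{22}. $$
The SNF over $\widehat R$ is $\diag(1,W_2)$, and there is none over $R$. If
the rows and the columns are both $\{3,1\}$, then $W_2=x_{22}$ and the SNF
over $R$ is $\diag(1,P_{11}-1-x_{13})$.

The hypothesis $(r_1,s_1)\in\la^*$ cannot be dropped by putting $P_{rs}=1$
outside $\la^*$. For $\la=(2,1)$, the $2\times2$ minors of
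$[P_{rs}]_{r,s=1}^3$ would then generate the ideal $(x_{12},x_{21})$, which
is not principal even in $\widehat R$.

\medskip

We deduce both theorems from a result on planar networks, for which we need
some definitions. A \emph{network} $G$ is a finite directed graph drawn
without crossings in the unit square and avoiding its top and bottom sides.
Each edge is the graph of a piecewise linear function and is directed from
left to right. The vertices on the left side are the \emph{sources} and those
on the right side are the \emph{sinks}, both numbered from the bottom. A
\emph{path} is a directed path from a source to a sink, and we assume that
one exists. A \emph{$k$-family} is a set of $k$ vertex-disjoint paths, listed
from the bottom up.

The \emph{faces} are the components of the complement of $G$ in the square.
A face is \emph{outer} if it meets the left or right side, and \emph{inner}
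otherwise. Give each face $f$ its own indeterminate $x_f$, and let $R_G$ and
$\widehat R_G$ be the corresponding polynomial ring and ring of fractions.
The weight $\wt(p)$ of a path $p$ is the product of the $x_f$ over the faces
below $p$. Let $M_G$ be the matrix whose $(i,j)$ entry is the total weight of
the paths from source $i$ to sink $j$.

Regard paths as functions on $[0,1]$. Two paths can cross only at vertices,
so their pointwise minimum is again a path. Hence there is a lowest path
$\pi_1$. As long as some path lies strictly above $\pi_k$, there is a lowest
such path $\pi_{k+1}$. (This greedy choice is familiar from the planar flow
algorithm of Ford and Fulkerson \cite{ff}.) Let $\pi_1,\dots,\pi_\ell$ be all
the paths so obtained, and put $w_k=\wt(\pi_k)$. Let $\Delta_k$ be the minor
of $M_G$ on the sources and sinks of $\pi_1,\dots,\pi_k$.

Finally, let $\Pi_k$ be the set of paths that have the same endpoints as
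$\pi_k$ and, if $k>1$, lie strictly above $\pi_{k-1}$. If $|\Pi_k|>1$, let
$y_k$ be the last vertex of the longest initial segment common to all paths
in $\Pi_k$. Let $z_k$ be the first vertex of their longest common final
segment.

\begin{theorem}\label{thm:net}
The matrix $M_G$ has the SNF $\diag(w_1,\dots,w_\ell,0,\dots,0)$ over
$\widehat R_G$. Furthermore, the following are equivalent.
\begin{enumerate}
\item[(i)] $M_G$ has an SNF over $R_G$.
\item[(ii)] For each $k\le\ell$, the minor $\Delta_k$ divides all
$k\times k$ minors in $R_G$.
\item[(iii)] We have $|\Pi_k|=1$ for all $k<\ell$, and either $|\Pi_\ell|=1$
or every $\ell$-family passes through both $y_\ell$ and $z_\ell$.
\end{enumerate}
When these hold, the nonzero entries of the SNF over $R_G$ are
$w_1,\dots,w_{\ell-1}$ and $\sum_{p\in\Pi_\ell}\wt(p)$.
\end{theorem}

For example, join two sources to a vertex $y$, join $y$ to $z$ by two edges
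enclosing a face $f$, and join $z$ to a single sink. Then $\ell=1$ and (iii)
holds, and the SNF has the single entry $w_1(1+x_f)$. If the upper source is
joined to $z$ instead of $y$, then there is no SNF over $R_G$.

We will use two elementary facts.

\smallskip
\emph{Pivoting.} Suppose that a matrix over a domain has rank $\ell$, and
that for each $k\le\ell$ its leading minor $\Delta_k$ divides all $k\times k$
minors. Then multiplication by a lower unitriangular matrix on the left and
an upper unitriangular matrix on the right produces the SNF
$$ \diag(\Delta_1,\Delta_2/\Delta_1,\dots,\Delta_\ell/\Delta_{\ell-1},0,\dots,0). $$
Indeed, $\Delta_1$ divides every entry, so we can use it to clear the first
row and column. The entries of the remaining block are still multiples of
$\Delta_1$. Its $(k-1)\times(k-1)$ minors are the $k\times k$ minors of the
original matrix that use the first row and column, divided by $\Delta_1$. So
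the hypothesis holds for this block, and we continue by induction.

\smallskip
\emph{Specializing.} Let $\mathfrak a$ be a principal ideal of a polynomial
ring over $\zz$, and let $0\ne F\in\mathfrak a$. Let $\sigma$ set to zero
some variables that do not occur in $F$. If $\sigma$ sends each element of a
generating set of $\mathfrak a$ to a multiple of $F$, then $\mathfrak a=(F)$.
Indeed, if $\mathfrak a=(g)$, then $g$ divides $F$, so $g$ involves only
variables of $F$. Hence $g=\sigma(g)$ is a multiple of $F$.

\medskip

\textbf{Proof of Theorem~\ref{thm:net}.} Mark a point in each face, avoiding
the vertical lines through the vertices. Give each edge the product of the
$x_f$ whose marked points lie vertically below it. Then $\wt(p)$ is the
product of the edge weights of $p$. Disjoint paths keep their vertical order,
so the Lindstr\"om--Gessel--Viennot lemma \cite{lind,gv} takes the following
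form. The minor $\Delta(I,J)$ on a $k$-set $I$ of sources and a $k$-set $J$
of sinks is the sum of $\wt(p_1)\cdots\wt(p_k)$ over all $k$-families
$(p_1,\dots,p_k)$ from $I$ to $J$.

In any $k$-family we have $p_t\ge\pi_t$ for all $t$, by induction on $t$: if
$p_t\ge\pi_t$, then $p_{t+1}$ lies strictly above $\pi_t$. Hence $k\le\ell$
and $w_t$ divides $\wt(p_t)$. Thus $M_G$ has rank $\ell$, and every
$k\times k$ minor is $w_1\cdots w_k$ times a polynomial, which we call a
\emph{reduced} minor. Write $\Delta_k=w_1\cdots w_kF_k$.

If $p_t\ne\pi_t$, then at least one face lies between these two paths. If
they have the same endpoints, all such faces are inner. Otherwise at least
one is outer. Therefore $F_k$ has constant term~1 and involves only inner
variables, while every other reduced minor vanishes when the outer variables
are set to zero.

Since $F_k$ is a unit of $\widehat R_G$, the minor $\Delta_k$ divides all
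$k\times k$ minors in that ring. List first the sources and sinks of
$\pi_1,\dots,\pi_\ell$, in this order. Pivoting gives an SNF with nonzero
entries $w_kF_k/F_{k-1}$, which proves the first assertion.

Pivoting also shows that (ii) implies (i). If (i) holds, then the reduced
$k\times k$ minors generate a principal ideal. Specializing the outer
variables to zero shows that this ideal is $(F_k)$, which is (ii).

For the remaining implications we observe that, if $|\Pi_t|=1$ for all $t<k$,
then
\begin{equation}\label{eq:fam}
\text{the families counted by $\Delta_k$ are }
(\pi_1,\dots,\pi_{k-1},p)\text{ with }p\in\Pi_k.
\end{equation}
This follows by examining the paths of such a family from the bottom up.

Assume (ii). If all $|\Pi_k|=1$ there is nothing to prove, so let $k$ be
least with $|\Pi_k|>1$. Introduce a variable $t_\varepsilon$ for each edge
$\varepsilon$, and substitute
$$ \varphi(x_f)=\prod_{f\text{ just below }\varepsilon}t_\varepsilon
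\prod_{f\text{ just above }\varepsilon}t_\varepsilon^{-1}. $$
A path $p$ separates the two sides of $\varepsilon$ exactly when
$\varepsilon\in p$, so
$\varphi(\wt(p))=\prod_{\varepsilon\in p}t_\varepsilon$. By \eqref{eq:fam},
$\varphi(\Delta_k)$ is a monomial times
$$ \Theta=\sum_{p\in\Pi_k}\ \prod_{\varepsilon\in p\setminus E_0}t_\varepsilon, $$
where $E_0$ is the set of edges common to all paths in $\Pi_k$. No variable
divides $\Theta$. Hence (ii) implies that $\Theta$ divides each
$\varphi(\Delta(I,J))$ with $|I|=|J|=k$ in the polynomial ring
$\zz[t_\varepsilon]$.

Every path in $\Pi_k$ leaves $y_k$ along an edge outside $E_0$. So $\Theta$
vanishes when the variables of the edges leaving $y_k$ are set to zero, and
then so does every $\varphi(\Delta(I,J))$. These polynomials have nonnegative
coefficients, so every $k$-family passes through $y_k$. The same argument
applies to $z_k$. If $k<\ell$, then $(\pi_1,\dots,\pi_{k-1},\pi_{k+1})$ would
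be a $k$-family avoiding $y_k$. Thus $k=\ell$ and (iii) holds.

Now assume (iii). By \eqref{eq:fam} we have $F_k=1$ for $k<\ell$ and
$w_\ell F_\ell=\sum_{p\in\Pi_\ell}\wt(p)$, which will give the stated
entries. As $F_\ell$ is coprime to all monomials, it remains to show that
$F_\ell$ divides all $\ell\times\ell$ minors. We may assume $|\Pi_\ell|>1$.

Deleting $y_\ell$ destroys all $\ell$-families. Menger's theorem says that
the maximum number of disjoint paths equals the minimum number of vertices
meeting all paths. So there is a set $S$ of $\ell$ vertices that contains
$y_\ell$ and meets every path. Each path of an $\ell$-family meets $S$
exactly once, so $S$ cuts the family into a left half and a right half. The
left half of one family and the right half of another have no common vertex
outside $S$, since otherwise some path would avoid $S$. The halves can
therefore be combined freely, and
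$$ \Delta(I,J)=\Lambda_I\Lambda'_J, $$
where $\Lambda_I$ is the total edge weight of the left halves starting at
$I$, and $\Lambda'_J$ that of the right halves ending at $J$.

Write $\Delta_\ell=\Delta(I_0,J_0)$. By \eqref{eq:fam} and the choice of
$y_\ell$, only one left half starts at $I_0$. Hence $\Lambda_{I_0}$ is a
monomial, so $F_\ell$ divides $\Lambda'_{J_0}$ and thus every
$\Delta(I,J_0)$. Using $z_\ell$ in the same way, we see that $F_\ell$ divides
every $\Delta(I_0,J)$. Since $M_G$ has rank $\ell$,
$$ \Delta(I,J)\,w_1\cdots w_\ell F_\ell=\Delta(I,J_0)\,\Delta(I_0,J). $$
It follows that $F_\ell$ divides $\Delta(I,J)$, proving (ii). $\ \Box$

\medskip

We now return to the partition $\la$. As in \cite{df}, its diagram will serve
as the network.

\textbf{Proof of Theorem~\ref{thm:all}.} For each $(u,v)\in\la^*$ place a
vertex at the point $(u-v,-u-v)$. Draw edges from $(u,v)$ to $(u+1,v)$ and to
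$(u,v-1)$ whenever these lie in $\la^*$. The bounded regions correspond to
the squares of $\la$, the region $(u,v)$ having top vertex $(u,v)$. The
border squares form a directed path along the bottom of the picture.

Let $\alpha_i$ be the last square of row $r_i$ of $\la^*$, and $\beta_j$ the
last square of column $s_j$. The bottom path visits
$\alpha_d,\dots,\alpha_1,\beta_1,\dots,\beta_e$ in this order, with possibly
$\alpha_1=\beta_1$; here we use $(r_1,s_1)\in\la^*$. So we can join source
$i$ to $\alpha_i$, and $\beta_j$ to sink $j$, by noncrossing edges running
beneath the picture. After rescaling we have a network $G$ whose inner faces
are the squares of $\la$.

Let $D(p)$ be the set of squares of $\la$ below a path $p$. The map
$p\mapsto D(p)$ is a bijection from the paths joining source $i$ and sink $j$
to the skew shapes $\la(r_i,s_j)\setminus\mu$. Thus $M$ is obtained from
$M_G$ by setting the outer variables equal to~1.

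Let $\eta_{ij}$ be the path from source $i$ to sink $j$ that follows row
$r_i$ to $(r_i,s_j)$ and then follows column $s_j$. The paths $\eta_{kk}$
with $k\le\min(d,e)$ are disjoint. Hence the number of paths $\pi_k$ is
$\ell=\min(d,e)$, and $\pi_k\le\eta_{kk}$ joins source $k$ to sink $k$.

We claim that $D(\pi_k)=D_k$. This is clear for $k=1$. Suppose it holds for
some $k<\ell$. Then the vertices of $\la^*$ on or below $\pi_k$ are the
elements of $D_k\cup B_k$. A path $p$ from source $k+1$ to sink $k+1$ passes
strictly above such a vertex $(u,v)$ exactly when $(u-1,v-1)\in D(p)$.
Therefore
\begin{equation}\label{eq:pi}
p\in\Pi_{k+1}\quad\Longleftrightarrow\quad D(p)\supseteq D_{k+1}.
\end{equation}
The set $D_k\cup B_k$ is closed under moving down or to the right in $\la^*$,
and its squares satisfy $u\ge r_k$, $v\ge s_k$. So $D_{k+1}$ is itself a skew
shape $\la(r_{k+1},s_{k+1})\setminus\mu$, and the claim follows.

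Setting the outer variables to~1 therefore turns $w_k$ into $W_k$, and it
leaves $F_k$ unchanged. By the proof of Theorem~\ref{thm:net}, all
$k\times k$ minors of $M$ are divisible by $W_1\cdots W_k$, and the leading
one is $W_1\cdots W_kF_k$. Pivoting over $\widehat R$ gives $L$, $U$, and the
SNF. $\ \Box$

\medskip

\textbf{Proof of Theorem~\ref{thm:class}.} The outer variables are no longer
available, so we first need a different specialization. Fix $k\le\ell$, and
let $\sigma$ set $x_{uv}=0$ whenever $u<r_k$ or $v<s_k$. These variables do
not occur in the leading $k\times k$ minor of $M$, and
$$ \sigma(P_{r_is_j})=P_{r_{\min(i,k)}\,s_{\min(j,k)}}. $$
So $\sigma$ sends each $k\times k$ minor of $M$ to zero or to the leading
one. By specializing and pivoting, $M$ has an SNF over $R$ if and only if
$F_k$ divides all its $k\times k$ minors for every $k$. In that case $L$ and
$U$ can be taken over $R$.

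The outer faces below a path depend only on its endpoints. Hence each minor
of $M_G$ is the corresponding minor of $M$ times a monomial in the outer
variables. The condition just found is thus equivalent to (ii) for $G$, and
so to (iii).

By \eqref{eq:pi}, we have $|\Pi_k|=1$ exactly when $D_k=\la(r_k,s_k)$. For
$k=1$ this says that $(r_1,s_1)$ is a border square. If it holds for some
$k<\ell$, then $D_{k+1}=\la(r_k-1,s_k-1)$, so it holds for $k+1$ exactly when
$(r_{k+1},s_{k+1})=(r_k-1,s_k-1)$. The condition in the theorem therefore
says that $|\Pi_k|=1$ for all $k\le\ell'$.

If $d=e$ and $|\Pi_k|=1$ for $k<\ell$, then all $\ell$-families are of the
form \eqref{eq:fam}, so the last clause of (iii) holds automatically. Suppose
instead that $d>e=\ell$ and $|\Pi_\ell|>1$. The path $\eta_{\ell\ell}$
belongs to $\Pi_\ell$, and there is only one way to continue from
$(r_\ell,s_\ell)$ to sink $\ell$. So $y_\ell$ lies in row $r_\ell$, strictly
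to the right of column $s_\ell$. The family
$$ (\eta_{11},\dots,\eta_{\ell-1,\ell-1},\eta_{\ell+1,\ell}) $$
avoids $y_\ell$, and (iii) fails. The case $d<e$ is symmetric, with $z_\ell$
in place of $y_\ell$. This proves the criterion. The entries are read off
from Theorem~\ref{thm:net} and \eqref{eq:pi}. $\ \Box$

\medskip

\textsc{Note.} Theorem~\ref{thm:all} is preserved by any substitution under
which the $F_k$ become units. For instance, setting $x_{uv}=0$ on a
subpartition $\nu$ gives its analogue for the skew shape $\la\setminus\nu$.

\medskip

We finish with two special cases in which all $x_{uv}=q$. If $\la$ is the
staircase $(n-1,\dots,1)$, then $P_{rs}$ is the $q$-Catalan number
$\tilde C_{n+2-r-s}(q)$; see \cite{bs}. Given integers $0\le a_1<\cdots<a_d$
and $0\le b_1<\cdots<b_e$, the matrix $[\tilde C_{a_i+b_j}(q)]$ is one of our
matrices $M$ for large $n$, with $|B_t|=2a_t+2b_t+1$. So the $k$th entry of
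its SNF over $\zz[[q]]$ is $q$ raised to the power
$$ \sum_{t<k}(2a_t+2b_t+1). $$
For the Hankel matrix $[\tilde C_{i+j+c}(q)]_{i,j\ge0}$, truncated to any
size, this exponent is $(k-1)(2k+2c-3)$. The shifts $c=0,1$ are those treated
in \cite{bs,ms}.

If $\la$ is a rectangle, the square blocks of consecutive rows and columns
are the matrices of $q$-binomial coefficients
$$ C=\left[\binom{a+b+i+j}{a+i}_{\!q}\,\right]_{i,j=0}^{n-1},\qquad a,b\ge0. $$
When $a,b\ge1$ and $n\ge2$, Theorem~\ref{thm:class} shows that the
multivariate block has no SNF over $R$, because its ideals of minors are not
all principal. We will see that they become principal over $\zz[q,q^{-1}]$.

At $q=1$, Vandermonde's convolution gives $C=TKT^{t}$, where
$T=[\binom ij]$ is unitriangular and $K=[\binom{a+b}{a+i-j}]$ is the
\emph{Carlitz matrix}. Kuperberg asked for the cokernel of $K$
\cite[Problem~5]{propp}; see also \cite[Remark~2.3]{cgjl}. In \cite{kup} he
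conjectured that the $q$-analogue has an SNF over $\zz[q,q^{-1}]$ whose
entries are squarefree products of cyclotomic polynomials. Stanley \cite{jt}
treated a version of the question for all specialized Jacobi--Trudi matrices,
with the number $N$ of variables regarded as an indeterminate. He works over
$\mathbb Q[N]$ and $\mathbb Q(q)[q^N]$, where the prime numbers, respectively
the cyclotomic polynomials, are units. Here all parameters are fixed
integers.

Let $\delta_m$ be the multiplicity of the cyclotomic polynomial $\Phi_m(q)$
in MacMahon's generating function for plane partitions in an
$a\times b\times n$ box,
\begin{equation}\label{eq:mac}
\prod_{i=1}^b\prod_{j=1}^n\frac{1-q^{a+i+j-1}}{1-q^{i+j-1}},
\end{equation}
and for $t\ge1$ put $\gamma_t(q)=\prod_{m:\,\delta_m\ge t}\Phi_m(q)$.

\begin{theorem}\label{thm:box}
For $1\le k\le n$, the $k\times k$ minors of $C$ generate the principal ideal
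$(\gamma_n\gamma_{n-1}\cdots\gamma_{n-k+1})$ of $\zz[q,q^{-1}]$. Hence $C$
has the SNF $\diag(\gamma_n,\dots,\gamma_1)$ after any homomorphism from
$\zz[q,q^{-1}]$ to a principal ideal domain. In particular, the cokernel of
the Carlitz matrix is $\bigoplus_{t=1}^n\zz/\gamma_t(1)\zz$.
\end{theorem}

Explicitly, $\gamma_t(1)$ has one factor $p$ for each prime power $p^s$ with
$\delta_{p^s}\ge t$. For $a=b=n=2$ we have $\delta_4=2$ and $\delta_5=1$,
giving $\zz/10\zz\oplus\zz/2\zz$. For $a=b=n=3$ the prime powers that occur
have $\delta_2=\delta_5=\delta_8=1$ and $\delta_7=2$, giving
$\zz/140\zz\oplus\zz/7\zz$.

\medskip

\textbf{Proof.} Put $N=b+n$ and $\theta=n-k$. Write $h_l$ for the complete
symmetric function $h_l(1,q,\dots,q^{N-1})$, which is zero for $l<0$. The
$(i,j)$ entry of $C$ is $h_{a+i}(1,q,\dots,q^{b+j})$. Apply the identity
$$ h_l(1,\dots,q^{t-1})=h_l(1,\dots,q^t)-q^th_{l-1}(1,\dots,q^t) $$
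$n-1-j$ times to column $j$. This shows that $C$ is the product of the Hankel
matrix $[c_{i+j}]$, where $c_l=h_{a-n+1+l}$, and a triangular matrix whose
diagonal entries are units.

The $k\times k$ minors of this Hankel matrix generate the same ideal as the
determinants
\begin{equation}\label{eq:gp}
\det[c_{i+l_t}]_{0\le i<k,\ 1\le t\le k},\qquad 0\le l_1<\cdots<l_k<2n-k.
\end{equation}
This property of Hankel matrices is due to Gruson and Peskine \cite{gp}; we
include a proof over $\zz$. Let $\mathcal L$ be the additive map sending
$\xi_1^{l_1}\cdots\xi_k^{l_k}$ to $c_{l_1}\cdots c_{l_k}$, and let $\Omega$
be the Vandermonde determinant in $\xi_1,\dots,\xi_k$. The minor with rows
$i_1,\dots,i_k$ and columns $j_1,\dots,j_k$ equals
$\frac1{k!}\mathcal L(\det[\xi_t^{i_s}]\det[\xi_t^{j_s}])$. So, up to sign,
the minors are the values $\frac1{k!}\mathcal L(\Omega^2s_\alpha s_\beta)$
for Schur polynomials with $\alpha_1,\beta_1\le\theta$. The determinants
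\eqref{eq:gp} are the values $\frac1{k!}\mathcal L(\Omega^2s_\alpha)$ with
$\alpha_1\le2\theta$. The symmetric polynomials of degree at most $D$ in each
variable are spanned over $\zz$ by the $s_\alpha$ with $\alpha_1\le D$, and
also by the products of at most $D$ elementary symmetric polynomials. Hence
the $s_\alpha s_\beta$ above span this space for $D=2\theta$, as required.

Consider the intervals of integers
$$ E=[0,\,b+\theta),\qquad V=[a+b,\,a+b+n+\theta), $$
and index \eqref{eq:gp} by the $k$-subset $H=\{a+b+l_1,\dots,a+b+l_k\}$ of
$V$. If $H$ meets $E$, the determinant has a zero column. Otherwise the
Jacobi--Trudi identity and the product formula for
$s_\mu(1,q,\dots,q^{N-1})$ \cite[\S\S7.16, 7.21]{ec2} show that, up to a
unit, it equals
$$ \prod_{\substack{u,v\in E\cup H\\ u<v}}(1-q^{v-u})\Big/
\prod_{0\le u<v<N}(1-q^{v-u}). $$
The multiplicity of $\Phi_m$ here is $v_m(H)$, defined as the number of pairs
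congruent modulo $m$ in the multiset $E+H$ minus the number of such pairs in
$[0,N)$. Let $\kappa_m(\theta)$ be the minimum of $v_m(H)$ over all
$k$-subsets $H$ of $V$. This makes sense for $0\le\theta\le n$, and
$\kappa_m(n)=0$. For $\theta=0$ the product above is \eqref{eq:mac}, so
$\kappa_m(0)=\delta_m$. We prove two claims.

\smallskip
\emph{Claim 1. If a finite set of moduli $m$ is totally ordered by
divisibility, then a single $H$ minimizes all the $v_m(H)$.}

Fix $m$. Suppose that a residue class $c$ contains $f_c$ elements of $E$ and
$g_c-f_c$ elements of $V$. Successive elements of $V$ taken from this class
create $f_c,f_c+1,\dots,g_c-1$ new congruent pairs; call these numbers the
\emph{costs} of the class. The least possible number of new pairs is the sum
of the $k$ smallest costs. It is attained by the first $k$ terms of any
ordering of $V$ that is \emph{greedy} for $m$, meaning that each term creates
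as few new pairs as any unused element would. (Compare Bhargava's
$P$-orderings \cite{bh}.)

It thus suffices to show that for any two finite intervals $E=[e_0,e_1)$ and
$V$, some ordering of $V$ is greedy for all the given moduli. We use
induction on $|V|$. Call $m$ \emph{idle} if no element of $V$ is congruent to
$e_1$ or $e_0-1$ modulo $m$. In that case $|V|<m$, and all elements of $V$
are congruent to equally many elements of $E$. So every ordering is greedy
for an idle modulus.

If all moduli are idle we are done. Otherwise let $m^*$ be the largest one
that is not, and discard those above it. By reflection we may assume that
some $h\in V$ satisfies $h\equiv e_1\pmod{m^*}$. Begin the ordering with
$h,h+1,\dots,\max V$. Modulo any divisor of $m^*$, this amounts to extending
the interval $E$ to the right one integer at a time. Each new integer then
lies in a least populated class, so these steps are greedy. What remains is
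the same problem for the extended interval and the shorter interval
$[\min V,h)$. This proves Claim~1.

\smallskip
\emph{Claim 2. We have $\kappa_m(\theta)=(\delta_m-\theta)_+$, where
$x_+=\max(x,0)$.}

The sum of the $k$ smallest costs is
$\sum_{t\ge1}(k-\#\{\text{costs}<t\})_+$. The number of costs below $t$ is
$\sum_c(\min(g_c,t)-\min(f_c,t))$. The interval $[0,N)$ arises from $E$ by
$k$ greedy steps with the upper limits $g_c$ removed. Thus, with
$\psi_t=k+\sum_c\min(f_c,t)$,
$$ \kappa_m(\theta)=\sum_{t\ge1}\Bigl[\Bigl(\psi_t-\sum_c\min(g_c,t)\Bigr)_+
-(\psi_t-mt)_+\Bigr]. $$
Put $g=\lfloor|E|/m\rfloor+\lfloor|V|/m\rfloor$. Each $g_c$ is $g$, $g+1$, or
$g+2$. Let $\nu_0$ and $\nu_2$ count the classes with $g_c=g$ and $g_c=g+2$,
respectively, so that
$$ N+2\theta=\sum_cg_c=m(g+1)-\nu_0+\nu_2. $$
The terms with $t\le g$ vanish. For $t>g$ we have $\psi_t=N$, and the terms
with $t\ge g+2$ vanish as well. The remaining term gives
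$$ \kappa_m(\theta)=(\nu_2-2\theta)_+-(\nu_2-\nu_0-2\theta)_+
=\min(\nu_0,\ \nu_2-2\theta)_+ . $$

On the circle $\zz/m\zz$, take the arc of length $|E|\bmod m$ starting at $0$
and the arc of length $|V|\bmod m$ starting at $a+b$. Then $\nu_2$ counts the
points on both arcs and $\nu_0$ the points on neither. If both numbers are
positive, the arcs may be viewed as overlapping intervals on a line.

If $\kappa_m(\theta)\ge2$, passing to $\theta+1$ lengthens each arc by one at
its forward end. This lowers $\nu_0$ by one and raises $\nu_2$ by one, so
$\kappa_m(\theta+1)=\kappa_m(\theta)-1$. If $\kappa_m(\theta+1)\ge1$, then at
$\theta+1$ we have $\nu_0\ge1$ and $\nu_2\ge3$, and shortening both arcs
gives the same equation. Together these statements give
$\kappa_m(\theta+1)=(\kappa_m(\theta)-1)_+$, which proves Claim~2.

\smallskip
Taking $\theta=n$ shows that $\delta_m\le n$. Hence
$$ \Gamma:=\prod_m\Phi_m^{\kappa_m(\theta)}=\gamma_{\theta+1}\cdots\gamma_n, $$
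and $\Gamma$ divides all the determinants \eqref{eq:gp}. If $a<\theta$, then
$H=[b+\theta,N)$ is a subset of $V$ whose determinant is a unit, and we are
done. If $a\ge\theta$, then $E$ and $V$ are disjoint, so each determinant
divided by $\Gamma$ is a unit times a product of cyclotomic polynomials.

Suppose that all these quotients lie in a maximal ideal $\mathfrak m$ of
$\zz[q,q^{-1}]$. Its residue field is finite, say of characteristic $p$, and
$q$ has some order $m_0$ there. Then $\Phi_m\in\mathfrak m$ only if
$m=m_0p^s$ for some $s\ge0$, and only finitely many such $\Phi_m$ occur in
the quotients. By Claim~1, one quotient is divisible by none of them, a
contradiction. So the determinants generate $(\Gamma)$. The remaining
assertions follow because the ideals of minors determine the SNF over a
principal ideal domain. $\ \Box$

\medskip

\textsc{Note.} Theorem~\ref{thm:box} gives the invariant factors predicted in
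\cite{kup}, but we have not shown that the transforming matrices can be
chosen over $\zz[q,q^{-1}]$ itself. Nor do we address the second part of
\cite[Problem~5]{propp}, which asks for an interpretation of the cokernel by
tilings.

\end{document}
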